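\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conventions}[theorem]{Conventions}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mon}{mon}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\infl}{infl}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\gr}{gr}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fri}{\mathfrak i}
\newcommand{\fs}{\mathfrak s}
\newcommand{\m}{\mathsf m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathbb W}
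\title{The $v_{n-1}$-Bockstein spectral sequence at all heights and large primes.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We determine the cohomology of the height $n$ Morava stabilizer group with coefficients in $(E_n)_*/(p,v_1,\dots,v_{n-2})$, as a module over $\mathbb F_p[v_{n-1}]$, in all cohomological and internal degrees, for every $n\geq 2$ and all sufficiently large primes. The answer is expressed through the cohomology of an explicit, eventually periodic sequence of $n^2$-dimensional nilpotent Lie algebras, the first of which is Ravenel's. Every Bockstein differential is a transgression or a Massey product in one of these Lie algebras, and a two-step recursion gives its exact length. The same theorem holds for formal modules over $\Z_p[\sqrt[e]{p}]$. As consequences we obtain the chromatic $E_1$-term $H^*M^1_{n-1}$ and the homotopy groups of the $K(n)$-local Smith-Toda complex $V(n-2)$.
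\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}

The usual route to the $K(n)$-local homotopy groups of spheres has two stages. One computes the cohomology of the Morava stabilizer group with coefficients in a field, and one then runs $n$ Bockstein spectral sequences, which restore $v_{n-1},\dots,v_1,p$ in turn. At large primes the first stage is a problem about a single $n^2$-dimensional Lie algebra; see chapter~6 of~\cite{Rav} and~\cite{SalchMay}. In~\cite{SalchCM}, Salch extends Ravenel's method to automorphism groups of formal modules and carries it out for height two modules over $\Z_p[\sqrt p]$, as a step toward the height four computation announced in~\cite{Salch4}.

The second stage has had no such model. Even the first of the $n$ spectral sequences, which computes $H^*M^1_{n-1}$, has been run in all degrees only for $n\leq 2$; the case $n=2$ is due to Shimomura~\cite{Shi}, and is revisited in~\cite{Beh} and~\cite{PV}. For $n\geq 3$, Miller, Ravenel and Wilson computed the $0$-line in 1977~\cite{MRW}. The $1$-line is the subject of long cobar calculations in~\cite{SS22}, \cite{KS} and~\cite{SS26}. We know of no computation of a higher line.

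In this paper we run the first Bockstein spectral sequence in all degrees, at all heights, for large primes. The result is Theorem~\ref{main}. The differentials come in generations $j=0,1,2,\dots$, and those of generation $j$ have length comparable to $p^j$. Generation $j$ is governed by a nilpotent Lie algebra $\fa_j$ with a distinguished $1$-cocycle $\eta_j$. Here $\fa_0$ is Ravenel's Lie algebra, and $\fa_{j+1}$ is a one-dimensional central extension of $\fb_{j+1}=\ker\eta_j$, with a new coordinate $\tau_{j+1}$. Up to determinant twists, let $w$ be a $(p-1)$st root of $v_n$. For $j\geq 1$ and $z=w^{p^j}$, the classes which survive to generation $j$ form
\[ H^*(\fb_j)\otimes\Lambda(\tau_j)\otimes\mathbb F_p[z^{\pm1}],\]
and generation $j$ has just two kinds of differentials:
\[ z^s\tau_j y\mapsto v_{n-1}^r\,z^s(d\tau_j)y,\qquad
z^s\kappa\mapsto\binom sm v_{n-1}^r\, z^{s-m}\langle\underbrace{\eta_j,\dots,\eta_j}_{m},\kappa\rangle .\]
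The exact exponents $r$ come from the recursion of Definition~\ref{orders}. One bound on $p$ works for all $j$. For $j\geq n-1$ the algebra $\fa_j$ depends only on $j$ modulo $n-1$, and it is built from Ravenel's Lie algebra of height $n-1$. The whole infinite spectral sequence is therefore a finite piece of linear algebra (Observation~\ref{finite}).

In section~\ref{examples} we recover the integers of Miller, Ravenel and Wilson and of Shimomura in a few lines, we list the differentials of all generations $j\geq 2$ at height three, and we correct one entry in the $1$-line of~\cite{SS26}. Theorem~\ref{top} gives the homotopy groups of $L_{K(n)}V(n-2)$, and in particular those of $L_{K(3)}V(1)$ and $L_{K(4)}V(2)$.

The theorem is a computation in the same sense as Ravenel's. We do not give a closed formula for the groups $H^*(\fa_j)$, and none is known even for $j=0$. We have not optimized the bound on $p$, and we do not treat the remaining $n-1$ Bockstein spectral sequences.

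The proof extracts, from the display of the universal deformation, a nonabelian cocycle with values in the unipotent group of $\fa_j$, and then evaluates polynomial cochains on it. Displays are Zink's~\cite{Zink}, and Lawson~\cite{Law} used them in chromatic homotopy theory. The comparison of polynomial and Lie algebra cochains goes back to van Est and Lazard~\cite{Laz}. The class $\tau_j$ is a Witt vector carry, that is, a truncated logarithm; such cochains appear on the $1$-line in~\cite{PV} and~\cite{SS26}. The way in which $\tau_{j+1}$ arises from $z^{p-1}\eta_j$ resembles the pattern found by McClure and Staffeldt~\cite{MS} in topological Hochschild homology. Our theorem also yields degreewise finiteness, and the free summands predicted by chromatic splitting. For formal groups we claim no novelty for those two consequences; see~\cite{OAfg}, \cite{OAcs} and~\cite{BMR}.

\begin{conventions}\leavevmode
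\begin{itemize}
\item We fix $n\geq2$ and $e\geq1$, and put $h=n-1$, $A=\Z_p[\pi]/(\pi^e-p)$, $k=\mathbb F_{p^n}$ and $N=1+p+\dots+p^h$. Formal groups are the case $e=1$. The group studied in~\cite{SalchCM} is the case $n=e=2$.
\item The prime $p$ exceeds a constant depending only on $n$ and $e$. The constant implied by $O(\,\cdot\,)$ also depends only on $n$ and $e$, never on $p$ or $j$.
\item Cochains of profinite groups are continuous. Lie algebra cohomology is unrestricted, has coefficients in $k$, and is computed by the Chevalley-Eilenberg complex $\Lambda(\fa^*)$. Associative algebras are Lie algebras under the commutator.
\item Norms are written additively, on homogeneous elements of graded $k$-vector spaces: $|x+y|\leq\max(|x|,|y|)$, $|cx|=|x|$ for $c\in k^\times$, and only $0$ has norm $-\infty$. Their values are discrete. A quotient space is normed by minimizing over lifts.
\item Let $f\colon U\to U'$ be a homogeneous map of finite-dimensional normed spaces. Then $U/\ker f\cong\im f$ has two norms, and it has a basis orthogonal for both. Each basis element gives a {\em matched pair} $(y,y')$, where $y$ is a lift of least norm and $y'=f(y)$. The list of degrees and norms of the matched pairs is independent of choices. If $U'$ is a quotient, we also lift $y'$ to an element of least norm.
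\item We write $\ell(X)=\sum_{0<i<p}(-1)^{i-1}X^i/i$.
\end{itemize}
\end{conventions}

\section{Review of Ravenel's filtration and of the Bockstein spectral sequence.}\label{review}

Take a formal $A$-module over $\mathbb F_p$ with $[\pi](x)=x^{p^n}$; any two are isomorphic over $k$. Let $G$ be its automorphism group over $k$, and let $S\subset G$ be the strict automorphism group. The continuous functions $S\to k$ form the ring $k[t_1,t_2,\dots]/(t_i^{p^n}-t_i)$. In Ravenel's filtration of this Hopf algebra, $t_i^{p^a}$ has degree $i$ if $i\leq en$, and degree at least $p$ otherwise. The following theorem is in section~6.3 of~\cite{Rav} for $e=1$, and in section~3 of~\cite{SalchCM} in general.

\begin{theorem}\label{ravenel}
Let $p>en+1$. The associated graded of the cochain complex $C^*(S,k)$ has the cohomology of $\Lambda(h_{i,a}:1\leq i\leq en,\ a\in\Z/n)$, where $h_{i,a}$ has Ravenel degree $i$ and $dh_{i,a}=\sum_l h_{l,a}h_{i-l,a+l}$.
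\end{theorem}

This cohomology lies in Ravenel degrees $O(1)$. So, for large $p$, the cochains of Ravenel degree less than $p$ form a quasi-isomorphic subcomplex of $C^*(S,k)$. That is all we use.

The quotient of the Lubin-Tate-Drinfeld deformation ring by $(\pi,u_1,\dots,u_{h-1})$ is $k[[u]]$, with $u=u_h$. Let $\mu$ generate the module $\omega$ of invariant differentials, and put $R=\bigoplus_{i\in\Z}\omega^{\otimes i}=k[[u]][\mu^{\pm1}]$. We call $i$ the {\em internal degree}; it is half the topological degree. The element $v=v_{n-1}=u\mu^{p^h-1}$ is invariant.

Modulo $u$, the group $G$ acts on $\mu$ through an isomorphism $\chi\colon G/S\to k^\times$. We treat all determinant twists at once, by putting
\[\mathcal R=R[\Delta]/(\Delta^{p-1}-1),\qquad g\Delta=\chi(g)^N\Delta,\qquad w=\mu^N\Delta^{-1}.\]
The exponent of $\Delta$ is the {\em twist}, so $R$ is the part of twist zero. The monomials in $\mu^{\pm 1}$ and $\Delta$ which are invariant modulo $u$ are the powers of $w$, and $w^{p-1}=v_n$.

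We replace multiplication by $v$ with a norm. Let
\[K=\mathcal R[v^{-1}]/(v-1)=k((\mu^{-1}))[\Delta]/(\Delta^{p-1}-1),\qquad |f|=\frac{\deg_\mu f}{p^h-1}.\]
Thus $u=\mu^{1-p^h}$ and $|u|=-1$. The ring $K$ is graded by $\Z/(p^h-1)\times\Z/(p-1)$, and $G$ preserves the grading and the norm. The part of $\mathcal R$ of internal degree $i$ and twist $b$ is identified with the elements of $K$ of degree $(i,b)$ and norm at most $i/(p^h-1)$. Multiplication by $v$ becomes an inclusion. Let $C=C^*(G,K)$, with the supremum norm.

\begin{definition}
A {\em bar of length $r\geq 0$} is a normed complex with a basis $x,dx$ such that $|x|-|dx|=r$.
\end{definition}

A bar which is an orthogonal summand of $C$ is a Bockstein differential of length $r$. It contributes to $H^*(G,\mathcal R)$ a copy of $k[v]/v^r$ generated in internal degree $(p^h-1)|dx|$. A one-dimensional summand contributes a copy of $k[v]$. Our task is to decompose $C$.

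\begin{lemma}\label{gauss}
Let $E$ be a complete normed graded space with two differentials $\partial$ and $d$. Suppose that $(E,\partial)$ is an orthogonal sum $T\oplus H$, where $T$ is a completed orthogonal sum of bars of length at most $r$ and $\partial H=0$. Suppose that $d-\partial$ lowers norms by at least $M>r$. Then $(E,d)$ is an orthogonal sum of complexes $T'\oplus E'$, where $T'$ is isometrically isomorphic to $T$, the differential of $E'$ lowers norms by at least $M$, and the projection $H\to E'$ is an isometric bijection.
\end{lemma}
\begin{proof}
Write $T=X\oplus\partial X$, and put $T'=X\oplus dX$. The map which fixes $X$ and $H$ and sends $\partial x$ to $dx$ differs from the identity by a map lowering norms by at least $M-r$. So it is an isometric bijection, $T'\cong T$, and $E=X\oplus dX\oplus H$ is orthogonal. Define $q(dx)=x$ and $q(X\oplus H)=0$. Then $dq+qd$ is a chain retraction onto $T'$ which does not increase norms. Let $E'$ be its kernel. The complex $E'$ is isometric to $E/T'\cong H$, and $d=d-\partial$ on $H$.
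\end{proof}

Identify $C$, as a normed space, with the completion of $\gr C$, and apply the lemma with $\partial=\gr d$, $r=0$ and $M=1$. This splits off bars of length zero. It leaves a summand $C_0$ with
\begin{equation}\label{grC}
\gr C_0=H^*(\gr C)=\left(H^*(S,k)\otimes k[\mu^{\pm1},\Delta]/(\Delta^{p-1}-1)\right)^{G/S}.
\end{equation}

\section{A sequence of Lie algebras beginning with Ravenel's.}

Consider the free $k[t^{\pm1}]$-module on $\m_1,\dots,\m_h,\varepsilon$, and define $\m_a$ for all integers $a$ by $\m_{a+h}=t\m_a$. For $j\geq0$, arrange its $k$-basis in the sequence
\begin{equation}\label{flag}
\dots,\ \m_j,\dots,\m_{j+h-1},\ \varepsilon,\ t\m_j,\dots,t\m_{j+h-1},\ t\varepsilon,\ \dots
\end{equation}
Let $\fri_j$ be the algebra of $k[t]$-linear endomorphisms which carry each term of~\eqref{flag} into the span of the later terms.

\begin{definition}\label{algebras}
Put $\fa_0=\fri_1/t^e\fri_1$. For $j\geq1$ put
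\[\fa_j=\frac{\fri_0\cap\fri_j}{t^e(\fri_1\cap\fri_{j+1})},\qquad
\fb_j=\frac{\fri_0\cap\fri_j}{t^e(\fri_1\cap\fri_j)},\qquad
\fc_j=\frac{\fri_1\cap\fri_j}{t^e(\fri_1\cap\fri_{j+1})}.\]
\end{definition}

These are nilpotent associative algebras, with bases consisting of elementary maps. Let $x_{a,b}=x_{a+h,b+h}$, $c_l$, $\rho_a$ and $\xi_b$ be the coordinates dual to the elementary maps $\m_a\mapsto\m_b$, $\varepsilon\mapsto t^l\varepsilon$, $\m_a\mapsto\varepsilon$ and $\varepsilon\mapsto\m_{b+h}$, respectively. The coordinates on $\fb_j$ are
\[\begin{array}{ll}
x_{a,b}\quad(0<b-a\leq eh),\qquad & c_l\quad(1\leq l\leq e),\\
\rho_a\quad(h-eh<a<h), & \xi_b\quad(j\leq b<j+eh).
\end{array}\]
For $j\geq1$, the algebra $\fa_j$ has the additional coordinate $\tau_j=\xi_{j+eh}$, and $\fc_j$ has both $\tau_j$ and $\rho_h$. The algebra $\fa_0$ has the coordinates of $\fb_1$ together with $\rho_h$. So each $\fa_j$ has dimension $en^2$. Up to an overall sign, and with absent coordinates read as zero, the Chevalley-Eilenberg differentials are
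\begin{align*}
dx_{a,b}&=\sum_i x_{a,i}x_{i,b}+\sum_l\rho_{a+lh}\,\xi_{b+lh-h}, & dc_l&=\sum_a\xi_{a+lh-h}\,\rho_a,\\
d\rho_a&=\sum_i x_{a,i}\rho_i+\sum_l\rho_{a+lh}\,c_l, & d\xi_b&=\sum_i\xi_ix_{i,b}+\sum_l c_l\,\xi_{b-lh}.
\end{align*}
The complex $\Lambda(\fa_0^*)$ is that of Theorem~\ref{ravenel}. Put $\eta_0=\rho_h$, and $\eta_j=\xi_j$ for $j\geq1$. Then $\eta_j$ vanishes on products, and $\fb_{j+1}$ is its kernel in $\fa_j$.

If $j\geq eh$, no product of a $\rho$ with a $\xi$ occurs in these formulas. In that range $\fa_j$ depends only on $j$ modulo $h$, the complexes are graded by the number of $\xi$'s, and the $x$'s, $c$'s and $\rho$'s are the coordinates of a quotient $\fs$ which is independent of $j$.

We use two gradings. The {\em Ravenel degree} of a coordinate on $\fa_j$ is the number of places by which the dual elementary map moves a term of~\eqref{flag}; for $\fa_0$ use the sequence with $j=1$. For $j\geq eh+h$ we instead transport this grading from $\fa_{j-h}$. All coordinates then have positive Ravenel degree $O(1)$. The degree of $\eta_j$ is $1$, and that of $\tau_j$ is $en+1\geq3$.

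The {\em weight} of the coordinate dual to $y\mapsto t^ly'$, for $y,y'\in\{\m_1,\dots,\m_h,\varepsilon\}$, is the formal difference $[y]-[y']$. We attach a monomial to each weight, multiplicatively, by
\[\mon[\m_a]=\mu^{-p^a}\quad(1\leq a\leq h),\qquad\mon[\varepsilon]=\mu^{N-1}\Delta^{-1}.\]
We write $\mon y$ for the monomial of the weight of $y$. Classes are always taken homogeneous in weight and in cohomological degree. Finally, put
\[z_0=-w^{-1},\qquad z_j=(-1)^{j-1}w^{p^j}\quad(j\geq1).\]
Comparing exponents of $\mu$ gives $z_j=\pm u^{-o_j}\mon\eta_j$ in $K$, where
\[o_0=1,\qquad o_j=\sum_{1\leq i\leq j}p^i+\sum_{i\geq1,\ ih<j}p^{j-ih}\quad(j\geq1).\]

Write the differential of $\Lambda(\fa_j^*)=\Lambda(\eta_j)\otimes\Lambda(\fb_{j+1}^*)$ as $d'-\eta_j\theta$, where $d'$ is the differential of $\Lambda(\fb_{j+1}^*)$. The derivation $\theta$ shifts the coefficient of $[\varepsilon]$ in a weight by one, so $\theta^{2eh}=0$. For $j\geq1$ put $\beta_j=d\tau_j\in H^2(\fb_j)$. We have the Wang and Gysin exact sequences
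\begin{gather*}
\cdots\to H^*(\fa_j)\xrightarrow{\res}H^*(\fb_{j+1})\xrightarrow{\theta}H^*(\fb_{j+1})\xrightarrow{\eta_j}H^{*+1}(\fa_j)\to\cdots,\\
\cdots\to H^{*-2}(\fb_j)\xrightarrow{\beta_j}H^*(\fb_j)\xrightarrow{\infl}H^*(\fa_j)\xrightarrow{\int}H^{*-1}(\fb_j)\to\cdots,
\end{gather*}
where $\int$ takes the coefficient of $\tau_j$. For $m\geq1$ define
\[\partial_m\colon\res^{-1}(\im\theta^{m-1})\to H^{*+1}(\fa_j)/\eta_j\ker\theta^{m-1}\]
by $\partial_m\kappa=\eta_jy$ whenever $\theta^{m-1}y=\res\kappa$. This is the operation written in the introduction as a Massey product with $m$ copies of $\eta_j$.

\begin{definition}{\bf (Orders.)}\label{orders}
We define integer-valued norms $\ord$ on $H^*(\fa_j)$ and $\ord^-,\ord^+$ on $H^*(\fb_{j+1})$, by recursion on $j\geq0$. Every nonzero class in $H^*(\fa_0)$ has order $0$.

For $0\neq y\in H^*(\fb_{j+1})$, let $i$ be maximal with $\theta^iy\neq0$, and let $i'$ be maximal with $y\in\im\theta^{i'}$. Put
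\begin{equation}\label{wang}
\begin{aligned}
\ord^-y&=i\,o_j+\min\{\ord\kappa:\res\kappa=\theta^iy\},\\
\ord^+y&=-(i'+1)o_j+\min\{\ord(\eta_jy'):\theta^{i'}y'=y\}.
\end{aligned}
\end{equation}
For $0\neq\kappa\in H^*(\fa_{j+1})$, put
\begin{equation}\label{gysin}
\ord\kappa=\begin{cases}o_{j+1}+\ord^+\int\kappa&\text{if }\int\kappa\neq0,\\
\min\{\ord^-y:\infl y=\kappa\}&\text{otherwise.}\end{cases}
\end{equation}
\end{definition}

Since $o_{j+1}\geq po_j$, induction gives, on nonzero classes of $H^*(\fa_j)$ and $H^*(\fb_{j+1})$,
\begin{equation}\label{range}
0\leq\ord<o_j,\qquad 0\leq\ord^-<2eh\,o_j,\qquad -2eh\,o_j\leq\ord^+<0.
\end{equation}
Comparisons of orders in~\eqref{wang} and~\eqref{gysin} are therefore lexicographic, and it follows that these functions are norms.

We now build a model for generation $j$. Let $D_j=\Lambda(\fa_j^*)[z^{\pm1}]$ with $dz=\eta_j$, where $z$ has the weight and Ravenel degree of $\eta_j$. The {\em rank} of a monomial is its exponent of $z$ plus, if $j\geq 1$, its degree in $\tau_j$. The associated graded of $D_j$ for the rank filtration has cohomology $M_j=H_j[z^{\pm1}]$, where
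\[H_0=H^*(\fa_0),\qquad H_j=H^*(\fb_j)\oplus\tau_jH^*(\fb_j)\quad(j\geq1).\]
Choose a homogeneous contraction of $\Lambda(\fb_j^*)$, or of $\Lambda(\fa_0^*)$ if $j=0$, onto its cohomology. The perturbation lemma gives a rank-lowering differential $\partial$ on $M_j$, and a map $M_j\to D_j$ which is a filtered quasi-isomorphism both for rank and for the exponent of $z$.

For $j\geq1$ put $\ord(y+\tau_jy')=\max(\ord^-y,\ o_j+\ord^+y')$ on $H_j$. Norm $M_j$ by
\[|z^sy|=s|z_j|+|\mon y|+\ord y=|\mon(z^sy)|+s\,o_j+\ord y\qquad(y\in H_j),\]
with different exponents and different weights orthogonal. Each weight space of $M_j$ is finite-dimensional.

\begin{prop}{\bf (The bars of generation $j$.)}\label{model}
The complex $M_j$ is the orthogonal sum of a complex with zero differential and of the following bars, each of length $O(p^j)$.
\begin{enumerate}
\item If $j\geq1$, a bar $z^s\tau_jy\to z^sy'$ for each $s\in\Z$ and each matched pair $(y,y')$ of $\beta_j\colon(H^*(\fb_j),\ord^+)\to(H^{*+2}(\fb_j),\ord^-)$.
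\item A bar $z^s\kappa\to z^{s-m}\kappa'$ for each $m\geq1$, each matched pair $(\kappa,\kappa')$ of $\partial_m$, and each $s\in\Z$ with $\binom sm\not\equiv0\pmod p$.
\end{enumerate}
Moreover, there is an isometric bijection $M_{j+1}\to H^*(M_j)$ given by
\begin{equation}\label{survivors}
z^s\tau_{j+1}^\nu y\longmapsto z^{\pm p(s+\nu)}(\eta_j/z)^\nu\exp(z\theta)y\qquad(\nu\in\{0,1\}),
\end{equation}
where the sign is negative only for $j=0$.
\end{prop}
\begin{proof}
Filter a weight space of $M_j$ by the exponent of $z$. Since $0\leq\ord<o_j$ on $H_j$, the norm refines this filtration. A decomposition into bars for the norm is thus also one for the filtration. So the bars are the matched pairs of the differentials $d_m$ in the spectral sequence of the filtration, its pages carrying the subquotient norms.

We have $d_0(z^s\tau_jy)=z^s\beta_jy$, which gives the bars (1). The next page is $H^*(\fa_j)[z^{\pm1}]$, with the norm prescribed by~\eqref{gysin}. From there on the spectral sequence is that of $D_j$. Contracting $\Lambda(\fb_{j+1}^*)$ onto its cohomology replaces $D_j$ by the filtered two-term complex
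\[\frac{d}{dz}-\theta\colon H^*(\fb_{j+1})[z^{\pm1}]\to\eta_jH^*(\fb_{j+1})[z^{\pm1}].\]
On a Jordan block $y,\theta y,\dots,\theta^{m-1}y$ of $\theta$ we have
\[\Big(\frac d{dz}-\theta\Big)\sum_{i=0}^{m-1}\frac{d^iz^s}{dz^i}\,\theta^{m-1-i}y=m!\binom sm z^{s-m}y.\]
Hence $d_m$ vanishes at exponent $s$ if $\binom sm\equiv0$. If $\binom sm\not\equiv0$, then the coefficients of all shorter differentials leaving exponent $s$ or entering exponent $s-m$ are also nonzero, and $d_m$ is a unit multiple of $\partial_m$. This gives the bars (2).

Since $\frac d{dz}-\theta=\exp(z\theta)\frac d{dz}\exp(-z\theta)$, the map~\eqref{survivors} is bijective. Take $i,i',y'$ as in~\eqref{wang}. The class $\exp(z\theta)y$ is detected at exponent $i$ by a unit multiple of any $\kappa$ with $\res\kappa=\theta^iy$. The boundaries at that exponent are $\ker(\res)$. So its norm is $|\mon y|+\ord^-y$.

The class $z^{-1}\eta_j\exp(z\theta)y$ equals that of $z^{-1}\eta_jy$, and hence a unit multiple of that of $z^{-1-i'}\eta_jy'$. The boundaries at exponent $-1-i'$ are $\eta_j\ker\theta^{i'}$, and they do not contain $\eta_jy'$, by maximality of $i'$. So its norm is $|\mon y|+\ord^+y$.

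The two kinds of classes are detected at different exponents, so they are orthogonal. Different values of $s+\nu$ give different weights. Finally $|z_{j+1}|=\pm p|z_j|$, with the sign of~\eqref{survivors}.
\end{proof}

\section{Cocycles from the display of the universal deformation.}

For an $\mathbb F_p$-algebra $F$, write $\W(F)=A\otimes_{\Z_p}W(F)$, with $A$-linear Frobenius $\sigma$. Let $K^{\mathrm{pf}}$ be the perfection of $K$. An element of $\W(K^{\mathrm{pf}})$ is uniquely $\sum_i[f_i]\pi^i$, and we call the $f_i$ its {\em digits}. If the element lies in $\W(K^p)$, then $f_0,\dots,f_e$ lie in $K$.

\begin{lemma}\label{display}
For suitable choices of $u$ and $\mu$, there is a free $\W(k[[u]])$-module $L$ with a continuous semilinear action of $G$, a commuting $\sigma$-linear operator $\phi$, and vectors $\alpha_a=\phi^a\alpha_0\in L[1/p]$ for $a\geq0$, with the following properties. The vectors $\alpha_1,\dots,\alpha_n$ are a basis of $L$, and
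\begin{equation}\label{relation}
\pi\alpha_a=[u^{p^a}]\alpha_{a+h}+\alpha_{a+n}.
\end{equation}
The $\W(K^{\mathrm{pf}})$-span $L_a$ of $\alpha_a,\dots,\alpha_{a+h}$ is stable under $G$, and $[\mu^{-p^a}]\alpha_a$ is invariant modulo $L_{a+1}$. The element $[\Delta^{-1}]\alpha_1\wedge\dots\wedge\alpha_n$ is invariant modulo $\pi$.
\end{lemma}
\begin{proof}
We use two results of Zink~\cite[Theorem~9 and Proposition~90]{Zink}. Over each ring $k[u]/u^i$, nilpotent displays $(P,Q,F,F_1)$ are equivalent to formal $p$-divisible groups, and the Lie algebra is $P/Q$. The Cartier module is generated by $P$, compatibly with $F$, subject to $VF_1y=y$ for $y\in Q$. We pass to the limit over $i$.

Let $P$ be free over $\W(k[[u]])$ on $\gamma_0,\dots,\gamma_h$. Let $Q$ be the kernel of the linear map $P\to k[[u]]$ which sends $\gamma_0$ to $1$, $\gamma_h$ to $u$, and the other generators to $0$; here $\pi$ acts by zero on the target. Define $F_1=F/p$ by
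\[F_1(\pi\gamma_0)=\gamma_1,\qquad F_1\gamma_i=\gamma_{i+1}\quad(0<i<h),\qquad F_1(\gamma_h-[u]\gamma_0)=\gamma_0.\]
This is a display with an action of $A$. Its Cartier module satisfies $\pi\gamma_0=V^h[u]\gamma_0+V^n\gamma_0$. So $[\pi](x)$ is the formal sum of $ux^{p^h}$ and $x^{p^n}$. The classifying map therefore kills $(\pi,u_1,\dots,u_{h-1})$ and sends $u_h$ to a uniformizer, and our formal module is the universal deformation over $k[[u]]$. By functoriality, $G$ acts continuously on $P$.

Let $L$ be the dual of $P$, and define $\phi$ by $\langle\phi x,F_1y\rangle=\sigma\langle x,y\rangle$. Let $\alpha_1,\dots,\alpha_h,\alpha_n$ be dual to $\gamma_1,\dots,\gamma_h,\gamma_0$. Then $\phi\alpha_a=\alpha_{a+1}$ for $1\leq a\leq h$, and $\phi\alpha_n=\pi\alpha_1-[u^p]\alpha_n$. Putting $\pi\alpha_0=[u]\alpha_h+\alpha_n$ gives~\eqref{relation}.

The image of $\pi\alpha_0$ in $L\otimes_{\W(k[[u]])}k[[u]]$ generates $(P/Q)^*=\omega$, and we take it as $\mu$. This proves the assertion about $L_0$, and applying $\phi^a$ proves it for $L_a$. The operator $\phi$ multiplies $\alpha_1\wedge\dots\wedge\alpha_n$ by $\pm\pi$. So each $g$ multiplies that element by a $\sigma$-invariant scalar, which lies in $A$. Setting $u=0$ shows that this scalar is $\chi(g)^{p+\dots+p^n}=\chi(g)^N$ modulo $\pi$.
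\end{proof}

A {\em cocycle} is a continuous function $B$ with $B(gg')=B(g)\cdot gB(g')$. We write $B^Y(g)=Y^{-1}B(g)\,gY$. Let $E_j$ be the elementary map dual to $\eta_j$, so that $E_j^2=0$. Put
\[U_j=1-z_jE_j,\qquad\ell_j(g)=\ell(gz_j/z_j-1).\]

\begin{prop}{\bf (The cocycles $B_j$.)}\label{cocycles}
There are cocycles $B_j\colon G\to1+\fa_j\otimes K$, for $j\geq0$, in which each coordinate $y(B_j)$ has the same degree in $K$ as $\mon y$, and such that the following hold.
\begin{enumerate}
\item $\eta_j(B_j(g))=gz_j-z_j$.
\item The coordinates of $B_0$ satisfy $|y(B_0)|\leq|\mon y|$. On $S$, their coefficients of $\mon y$ are the functions $t_i^{p^a}$ with $i\leq en$, possibly composed with inversion.
\item If $j\geq1$, every coordinate of $B_j$ other than $\tau_j$ has norm at most $O(p^{j-1})$. So does $\tau_j(B_j)\pm z_j\ell_{j-1}$, for a suitable sign.
\item The image $\overline B_{j+1}$ of $B_{j+1}$ in $1+\fb_{j+1}\otimes K$ equals $(B_j^{U_j})^{Z_j}$, for some $Z_j\in1+\fb_{j+1}\otimes K$ whose coordinates have the degrees of their monomials and have norm at most $O(p^j)$.
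\end{enumerate}
\end{prop}
\begin{proof}
Let $j\geq1$ until the last step.

{\bf Step 1: adapted bases.} In $L_1[1/p]$ put
\begin{gather*}
\m_a=[\mu^{-p^a}]\alpha_a\quad(1\leq a\leq h),\qquad\m_{a+h}=\pi\m_a,\\
\varepsilon_j=(-1)^{j-1}[\Delta^{-1}\mu^{p^j+\dots+p^{j+h-1}}]\alpha_{j+h}.
\end{gather*}
By~\eqref{relation} and $u=\mu^{1-p^h}$, we have $\m_a\equiv[\mu^{-p^a}]\alpha_a$ modulo $L_{a+1}$ for all $a\geq1$, and
\begin{equation}\label{change}
\varepsilon_{j+1}=\varepsilon_j-\pi[z_j\mu^{-p^j}]\alpha_j,\qquad\pi[\mu^{-1}]\alpha_0=\m_h-[z_0]\varepsilon_1.
\end{equation}

Let $1\leq a\leq j+h$. Express $\m_a,\dots,\m_{a+h-1},\varepsilon_j$ in the basis $\alpha_a,\dots,\alpha_{a+h}$. The Teichm\"uller factors in their definitions have norm $O(p^{j-1})$. Apart from those factors, the matrix $\Theta_{a,j}$ so obtained has entries in $\W(k[[u^p]])$, because~\eqref{relation} is used only with positive indices. Its determinant is, up to sign, independent of $a$. Modulo $\pi L_1$ we have $\alpha_{j+h}\equiv\pm[u^{p+\dots+p^{j-1}}]\alpha_n$, so
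\begin{equation}\label{det}
\det\Theta_{a,j}\equiv\pm[u^{p+\dots+p^{j-1}}]\pmod\pi.
\end{equation}
In particular $\m_a,\dots,\m_{a+h-1},\varepsilon_j$ is a basis of $L_a$.

Define matrix algebras $\mathcal I_i$ over $\W(K^{\mathrm{pf}})$ as we defined $\fri_i$, with $\pi$ in place of $t$. Let $\widetilde B_j(g)$ be the matrix of $g$ in the basis $\m_1,\dots,\m_h,\varepsilon_j$. For $i=1$ and $i=j$, the group preserves the flag $L_i\supset\dots\supset L_{i+h}\supset\pi L_i$. By Lemma~\ref{display} it fixes our basis vectors in the first $h$ quotients. Since $\varepsilon_j\equiv\varepsilon_1$ modulo $\pi L_1$, the lemma also gives $\det\widetilde B_j(g)\equiv1$ modulo $\pi$, so the group fixes $\varepsilon_j$ in the last quotient. Hence $\widetilde B_j$ is a cocycle with values in $1+\mathcal I_1\cap\mathcal I_j$.

The coordinates of such a matrix are the digits of the entries of its difference from $1$. By~\eqref{change}, $\widetilde B_{j+1}=\widetilde B_j^{Y_j}$ for a matrix $Y_j\in1+\mathcal I_1\cap\mathcal I_j$ with $\xi_j(Y_j)=-z_j$ and $\rho_h(Y_j)=0$. The coordinates $\xi_j$ and $\rho_h$ are homomorphisms on this group, and $\xi_j(\widetilde B_{j+1})=0$. Also $\m_h-[z_0]\varepsilon_j$ is invariant modulo $\pi L_1$, by~\eqref{change}. Therefore
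\[\xi_j(\widetilde B_j(g))=gz_j-z_j,\qquad\rho_h(\widetilde B_j(g))=gz_0-z_0.\]

{\bf Step 2: rationality and size.} Each coordinate of $\fc_j$ is a digit of index at most $e$ of a matrix entry in one of the above bases. Use the basis of $L_{j+h}$ for the $\xi$'s, and that of $L_2$ for the rest.

For $a\geq2$, the matrix of $g$ on $\alpha_a,\dots,\alpha_{a+h}$ is $\sigma^{a-1}$ of its matrix on $L$, so it has entries in $\W(k[[u^p]])$. By~\eqref{det}, $\Theta_{a,j}^{-1}$ has entries in $\W(k((u^p)))$, and modulo $\pi^{e+1}$ its denominators divide $[u^{(e+1)(p+\dots+p^{j-1})}]$. It follows that the $\fc_j$-coordinates of $\widetilde B_j$ lie in $K$, not merely in $K^{\mathrm{pf}}$, and have norm at most $O(p^{j-1})$. The Teichm\"uller factors give them the degrees of their monomials. The same argument applies to $\Theta_{a,j}^{-1}\Theta_{a,j+1}$, and shows that the $\fc_j$-coordinates of $Y_j$ lie in $K$ and have norm at most $O(p^j)$.

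{\bf Step 3: removing the carry.} Reduce modulo $p(\mathcal I_1\cap\mathcal I_{j+1})$. Let $\fc_j'$ be the kernel of $\xi_j$ on $\fc_j$. Since $\W(K^{\mathrm{pf}})/p=K^{\mathrm{pf}}[\pi]/\pi^e$, the kernel of $\xi_j$ in the reduced ring is $\fc_j'\otimes K^{\mathrm{pf}}$, compatibly with multiplication by $E_j$. The cocycle $B''_j=\widetilde B_j^{1-[z_j]E_j}$ takes values in $1+\fc_j'\otimes K^{\mathrm{pf}}$. Define a cocycle in $1+\fc_j\otimes K^{\mathrm{pf}}$ by $B'_j=(B''_j)^{1+z_jE_j}$. Then
\begin{align*}
\widetilde B_j(g)&=(1-[z_j]E_j)\,B''_j(g)\,(1+[gz_j]E_j),\\
B'_j(g)&=(1-z_jE_j)\,B''_j(g)\,(1+gz_j\,E_j).
\end{align*}
On expanding, all terms involving $B''_j-1$ agree. The remaining terms are $([gz_j]-[z_j])E_j$ and $(gz_j-z_j)E_j$, and $pE_j$ is dual to $\tau_j$. Write $z_j=\zeta^p$ with $\zeta=\pm w^{p^{j-1}}$. The binomial theorem gives
\[[gz_j]-[z_j]\equiv[gz_j-z_j]+p\,[z_j\,\ell(g\zeta/\zeta-1)]\pmod{p^2}.\]
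So $B_j'$ has the same coordinates as $\widetilde B_j$, except that
\[\tau_j(B'_j(g))=\tau_j(\widetilde B_j(g))-z_j\,\ell(g\zeta/\zeta-1).\]
In particular its coordinates lie in $K$. If $j\geq2$, the last factor is $\ell_{j-1}(g)$. If $j=1$, it differs from $-\ell_0(g)$ by a term of norm at most $-p$, while $|z_1|=p+O(1)$.

{\bf Step 4: conclusion.} Put $B_j=(B_j')^{U_0}$. Its coordinate $\rho_h$ vanishes, so it takes values in $1+\fa_j\otimes K$. The elementary map dual to $\tau_j$ annihilates $\fc_j$, and $|z_0|<0$, so (1) and (3) hold.

Write $Y_j=(1-[z_j]E_j)Y_j'$, with $Y_j'\in1+\fc_j'\otimes K$. The algebra $\fc_j'$ is also the quotient of $\fc_{j+1}$ which forgets $\tau_{j+1}$. Hence $\overline B_{j+1}=(B_j')^{U_jY_j'U_0}$. This gives (4), with $Z_j=U_j^{-1}U_0^{-1}U_jY_j'U_0$, on which $\xi_j$ and $\rho_h$ vanish.

Finally let $B_0$ be the image of $B_1'$ in $1+\fa_0\otimes K$. Then (1) holds, and (4) holds with $Z_0=1$. The coordinates of $B_0$ are the monomials $\mon y$ times digits of the matrix of $g$ on $L$, and those digits are integral. At $u=0$, the group $S$ acts as the group of all automorphisms $\alpha_a\mapsto\alpha_a+\sum_{i\geq1}[t_i^{p^a}]\alpha_{a+i}$. These $t_i$ are the standard coordinates up to Frobenius twist and inversion in $S$, which proves (2).
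\end{proof}

\section{Cohomology computations.}

\subsection{The cohomology of $G$ with coefficients in $\mathcal R$.}

In the following statement, a generator $z_j^sy$ of order $o$ has the cohomological degree of $y$, and has the internal degree and twist of $z_j^s\,\mon(y)\,v^{o}\in\mathcal R[v^{-1}]$.

\begin{theorem}\label{main}
For every $n\geq2$ and $e\geq1$, and all sufficiently large $p$, the $k[v]$-module $H^*(G,\mathcal R)$ is the direct sum of the following modules.
\begin{enumerate}
\item For each $j\geq1$, each matched pair $(y,y')$ of
\[\beta_j\colon(H^*(\fb_j),\ord^+)\to(H^{*+2}(\fb_j),\ord^-),\]
and each $s\in\Z$, a copy of $k[v]/v^r$ on a generator $z_j^sy'$ of order $\ord^-y'$, where
\[r=o_j+\ord^+y-\ord^-y'.\]
\item For each $j\geq0$, each $m\geq 1$, each matched pair $(\kappa,\kappa')$ of $\partial_m$ on $H^*(\fa_j)$, and each $s\in\Z$ with $\binom sm\not\equiv0\pmod p$, a copy of $k[v]/v^r$ on a generator $z_j^{s-m}\kappa'$ of order $\ord\kappa'$, where
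\[r=m\,o_j+\ord\kappa-\ord\kappa'.\]
\item A free module on $H^*(\fs)\oplus\lambda\,\xi_j\cdots\xi_{j+eh-1}H^*(\fs)$, where $\lambda$ has cohomological degree $1$ and weight $0$. The orders on the two summands are $\ord^-$ and $\ord^+$ respectively; they are independent of $j$ for large $j$.
\end{enumerate}
The summands of twist zero form $H^*(G,R)$.
\end{theorem}

We first construct a map from the model $M_j$ to $C$. Let $\mathcal P_j$ be the differential graded algebra of normalized polynomial cochains on the group $1+\fa_j$, with coefficients in $k[z^{\pm1}]$, modulo the monomials $z^sf$ in which $f$ has Ravenel degree at least $p$. The group acts by $z\mapsto z+\eta_j$, and negative powers are expanded by the binomial series. This algebra is graded by weight and by total Ravenel degree, and it is filtered by rank.

Taking the linear part in each argument and multiplying in the exterior algebra gives a surjection $\mathcal P_j\to D_j$ of differential graded algebras. It is a quasi-isomorphism on the associated graded for rank. Indeed, filtering further by polynomial degree reduces this to the fact that the cobar complex of a primitively generated polynomial algebra has exterior cohomology in polynomial degrees less than $p$. So $M_j\to D_j$ lifts to a homogeneous, rank-filtered chain map $\iota\colon M_j\to\mathcal P_j$.

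Define $\ev\colon\mathcal P_j\to C$ on monomials by
\[\ev(z^sf)(g_1,g_2,\dots)=z_j^s\,f\big(B_j(g_1),\,g_1B_j(g_2),\,\dots\big).\]
For $x\in\mathcal P_j$ of total Ravenel degree $D$, put $\|x\|=|\mon x|+D\,o_j$.

\begin{lemma}\label{estimate}
Let $x,x'\in\mathcal P_j$ be homogeneous.
\begin{enumerate}
\item $|\ev x|\leq\|x\|$.
\item $|d\ev x-\ev dx|\leq\|x\|-p^{j+1}/2$, and
\[|\ev(x\cup x')-\ev x\cup\ev x'|\leq\|x\|+\|x'\|-p^{j+1}/2.\]
\item If $x$ has rank at most $q$ and total Ravenel degree $q+O(1)$, then $|\ev x|\leq|\mon x|+q\,o_j+O(p^{j-1})$. For $j=0$ the error term is absent.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z^sf$ be a monomial of total Ravenel degree $D$ and rank $q'$, with $f$ of Ravenel degree $l$; here we allow $l\geq p$. By parts (2) and (3) of Proposition~\ref{cocycles},
\[|\ev(z^sf)|\leq|\mon(z^sf)|+q'o_j+l\cdot O(p^{j-1}),\]
with no error term if $j=0$. Since $\tau_j$ has Ravenel degree at least $3$, we have $q'\leq D-2l/3$. So, for large $p$,
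\[|\ev(z^sf)|\leq\|z^sf\|-l\,o_j/2.\]
This gives (1). By the cocycle identity and Proposition~\ref{cocycles}(1), evaluation commutes with the differential and with cup products before truncation. The errors in (2) are thus convergent sums of terms with $l\geq p$. For (3), use the second inequality when $l\geq2(D-q)$, and the first when $l<2(D-q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We prove by induction on $j$ that there is an orthogonal decomposition of complexes
\[C_0=T_0\oplus\dots\oplus T_{j-1}\oplus C_j,\]
where $T_i$ is isometric to the completed sum of the bars of $M_i$, such that
\[f_j=\pr_j\circ\ev\circ\,\iota\colon\widehat M_j\to C_j\]
is an isometric bijection of graded spaces. Here $\pr_j\colon C\to C_j$ is the projection.

{\bf The case $j=0$.} By Lemma~\ref{estimate}(3), $f_0$ does not increase norms. In terms of~\eqref{grC}, its associated graded map sends $z^sy$ to $\overline y\otimes z_0^s\mon y$. By Proposition~\ref{cocycles}(2), the map $y\mapsto\overline y$ is induced by the inclusion of the cochains of Ravenel degree less than $p$ in $C^*(S,k)$. It is an isomorphism by Theorem~\ref{ravenel}. The invariant monomials are the powers of $w$, so $\gr f_0$ is an isomorphism.

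{\bf Splitting off generation $j$.} Assume the assertion for $j$. By Lemma~\ref{estimate}(2), $f_j^{-1}df_j-\partial$ lowers norms by at least $p^{j+1}/3$. The bars of $M_j$ have length $O(p^j)$. Write $M_j$ as the sum of its bars and of a subspace $H$ of cycles. Lemma~\ref{gauss} gives $C_j=T_j\oplus C_{j+1}$, where the differential of $C_{j+1}$ lowers norms by at least $p^{j+1}/3$, and
\[\pr_{j+1}\circ\ev\circ\,\iota\colon\widehat H\to C_{j+1}\]
is an isometric bijection. Composing with~\eqref{survivors} gives an isometric bijection $f'\colon\widehat M_{j+1}\to C_{j+1}$.

{\bf Comparing $f'$ with $f_{j+1}$.} Fix a nonzero element $x=z^s\tau_{j+1}^\nu y$ of $M_{j+1}$, and put $a=(s+\nu)|z_{j+1}|$. By~\eqref{range}, $|x|=a+O(p^j)$. Call two cochains {\em equivalent} if they differ by $d\varphi+\psi$, with
\[|\varphi|\leq a+O(p^j),\qquad|\psi|\leq a-p^{j+1}/3.\]
The projections to $C_{j+1}$ of equivalent cochains differ by an element of norm at most $|x|-p^{j+1}/4$.

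Choose a polynomial cocycle $\widetilde y$ on $1+\fb_{j+1}$, of the weight of $y$ and of polynomial degree $O(1)$, which represents $y$. Write $\widetilde y(B)$ for its evaluation on a cocycle $B$. We claim that the cochains defining $f_{j+1}(x)$ and $f'(x)$ are both equivalent, up to signs depending only on $s$ and $\nu$, to
\[\Phi=z_{j+1}^{s+\nu}\,\ell_j^{\,\nu}\cup\widetilde y(\overline B_{j+1}).\]

First work in $\mathcal P_{j+1}$. The elements $\iota x$ and $z^s\tau_{j+1}^\nu\cup\widetilde y$ represent the same class in the associated graded for rank. So they differ by the coboundary of an element of rank $s+\nu$, plus an element of smaller rank. Their evaluations are equivalent, by parts (2) and (3) of Lemma~\ref{estimate}. By Proposition~\ref{cocycles}(3), the evaluation of the second element is equivalent to $\pm\Phi$.

Next work in $\mathcal P_j$. The formula
\[(z,b)\mapsto(1+zE_j)\,b\,\big(1-(z+\eta_j(b))E_j\big)\]
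defines a polynomial map from the action groupoid of $1+\fa_j$ on the $z$-line to the group $1+\fb_{j+1}$. Let $\widetilde y^{\,\sharp}$ be the pullback of $\widetilde y$. It is polynomial in $z$, it restricts to $\widetilde y$ at $z=0$, and so it represents $\exp(z\theta)y$. Its evaluation is $\widetilde y(B_j^{U_j})$. The elements $z^p$ and $\ell(\eta_j/z)$ are cocycles of $\mathcal P_j$, and the latter maps to $\eta_j/z$ in $D_j$. Hence, if $x'\in H$ corresponds to $x$, then
\[\iota x'=z^{\pm p(s+\nu)}\cup\ell(\eta_j/z)^\nu\cup\widetilde y^{\,\sharp}+d\varphi_1,\]
where all homogeneous components may be taken to have $\|\cdot\|=a+O(p^j)$. By parts (1) and (2) of Lemma~\ref{estimate}, $\ev\iota x'$ is equivalent to $\pm z_{j+1}^{s+\nu}\ell_j^{\,\nu}\cup\widetilde y(B_j^{U_j})$.

By Proposition~\ref{cocycles}(4), the standard prism homotopy gives
\[\widetilde y(B_j^{U_j})-\widetilde y(\overline B_{j+1})=d\varphi_2.\]
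Here $\varphi_2$ is a polynomial of degree $O(1)$ in translates of the coordinates of the two cocycles and of $Z_j$, so $|\varphi_2|\leq O(p^j)$. The cochain $z_{j+1}^{s+\nu}\ell_j^{\,\nu}$ has norm at most $a$, and its coboundary has norm at most $a-p^{j+1}/2$. By the Leibniz rule, its product with $d\varphi_2$ is equivalent to zero. This proves the claim.

Apply the claim to an orthogonal basis of $M_{j+1}$. After changing signs on that basis, $f_{j+1}$ differs from $f'$ by a map lowering norms by at least $p^{j+1}/4$. So $f_{j+1}$ is an isometric bijection. Every implied constant above comes from~\eqref{range}, from Proposition~\ref{cocycles}, or from the finitely many algebras $\fa_j$, and none comes from the inductive hypothesis. One bound on $p$ therefore suffices for all $j$, and the induction is complete.

{\bf Passing to the limit.} The space $\gr C_0$ is finite-dimensional in each norm, so the balls of $C_0$ are compact. Consequently $C_0$ is the completed orthogonal sum of the $T_j$ and of $C_\infty=\bigcap_jC_j$. The differential of $C_\infty$ is zero.

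For $j\geq1$, the exponents of $z$ at the two ends of a bar are both nonnegative or both negative. By~\eqref{range}, both ends have norm at least $-O(1)$ in the first case, and at most $O(1)$ in the second. So a bar which contributes to a given internal degree has one end in a bounded range of norms; this is clear also for $j=0$. There are finitely many such bars. The cohomology is thus a direct sum, and Proposition~\ref{model} gives the summands (1) and (2).

{\bf The free summands.} In a bounded range of norms, $\gr C_\infty=\gr M_j$ for large $j$. Only $H^*(\fb_j)$ and $\lambda H^*(\fb_j)$ contribute, where $\lambda=\tau_j/z$, and their orders are $\ord^-$ and $\ord^+$. Fix $b\geq0$ and let $j$ be large.

By Definition~\ref{orders}, the subspace $\{\ord^-\leq b\}$ of $H^*(\fb_{j+1})$ is the image of the corresponding subspace of $H^*(\fb_j)$ under $\res\circ\infl$. That map sets $\xi_j$ equal to zero and does not increase $\ord^-$. The composite of $eh$ successive such maps is the projection onto $H^*(\fs)$. So the classes of bounded $\ord^-$ are exactly $H^*(\fs)$, and their orders stabilize.

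Dually, the subspace $\{\ord^+<-b\}$ of $H^*(\fb_{j+1})$ is the preimage of the corresponding subspace of $H^*(\fb_j)$ under $y\mapsto\int\eta_jy$. That map preserves $\ord^+$ on classes with nonzero image. The composite of $eh$ successive such maps takes the coefficient of the product of all the $\xi$'s. This gives the second summand in (3).
\end{proof}

The free summands of twist zero are those involving no $\rho$ and no $\xi$. They form the height $n-1$ cohomology tensored with $\Lambda(c_1,\dots,c_e)$.

\begin{observation}\label{finite}
For a given prime, Theorem~\ref{main} requires only a finite calculation. Comparisons in Definition~\ref{orders} are lexicographic, so the flags defined by $\ord$ on the weight spaces of $H^*(\fa_j)$ determine those on $H^*(\fa_{j+1})$. The algebras are eventually periodic and $k$ is finite, so the flags and the matched pairs are eventually periodic. Each value of $|\mon\kappa|+\ord\kappa$ at stage $j+1$ is such a value at stage $j$ plus an integer multiple of $|z_j|$, and the flags determine which value and which multiple. Once the flags repeat, all later orders are found by summing geometric series.
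\end{observation}

\subsection{The $0$-line, height two, and height three.}\label{examples}

In this subsection $e=1$.

\begin{example}{\bf (The $0$-line.)}
The class $1$ is matched with $\eta_j$ by $\partial_1$, so $z_j^s$ supports a differential of length $a_j=o_j-\ord\eta_j$ when $p\nmid s$. We have $a_0=1$ and $a_1=p$.

Suppose that $h\geq2$. The class $x_{a,a+1}$ has order $0$ for $0<a<h$. The class $x_{h,h+1}$ has order $1$, because $\theta x_{h,h+1}=\pm\xi_1$ at stage $0$. For $j\geq2$ we have $\theta\xi_j=\pm x_{j-1,j}$ at stage $j-1$. Hence
\[a_j=\begin{cases}o_j-o_{j-1}-1&\text{if }j\equiv1\pmod h,\\ o_j-o_{j-1}&\text{otherwise.}\end{cases}\]
That is, $a_j=pa_{j-1}+p-1$ in the first case and $a_j=pa_{j-1}$ in the second. These are the integers $a_{n,j}$ of~\cite{MRW}. The next example gives the same formula for $h=1$.
\end{example}

\begin{example}{\bf (Height two.)}
We omit the exterior factor on $x_{1,2}+c_1$, and put $c=x_{1,2}-c_1$. Then $H^*(\fb_j)=\Lambda(\xi_j,c)$ and $\beta_j=\pm\xi_jc$. At stage $0$ we have $\theta c=\pm2\xi_1$, which gives three families of differentials, of lengths $1,2,1$. At stage $j\geq1$ we have $\theta\xi_{j+1}=\pm c$. Definition~\ref{orders} gives the following orders.
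\[\begin{array}{lllll}
\text{Class}&\ord^-,\ j=1&\ord^+,\ j=1&\ord^-,\ j\geq2&\ord^+,\ j\geq2\\ \hline
1&0&-1&0&-a_{j-1}\\
\xi_j&0&-2&o_{j-1}+1&-2\\
c&1&-1&1&-o_{j-1}-2\\
\xi_jc&0&-1&a_{j-1}-1&-1
\end{array}\]
Put $A_j=(p+1)(p^j-1)/(p-1)$. The pairs $(1,\xi_j)$ and $(\tau_jc,\tau_j\xi_jc)$ have $m=1$ and length $a_j$. The pair $(c,\tau_j\xi_j)$ has $m=2$ and length $o_j+3=A_j+2$. The transgression of $\tau_j$ has length $p-1$ for $j=1$, and length
\[o_j-2a_{j-1}+1=p^j-p^{j-2}+A_{j-2}+2\]
for $j\geq2$. These are the lengths in Shimomura's computation of $H^*M^1_1$; see~\cite{Shi} and~\cite{Beh}.
\end{example}

\begin{example}{\bf (Height three.)}
Let $n=3$ and $j\geq2$. Write
\[x=\xi_j,\quad y=\xi_{j+1},\quad\tau=\tau_j,\quad a=x_{j,j+1},\quad b=x_{j+1,j+2},\quad c=x_{j,j+2}-c_1.\]
Then $dy=xa$, $dc=ab$ and $d\tau=\beta=xc+yb$. So $\fa_j$ is the product of the strictly upper triangular $4\times4$ matrices with an abelian algebra, whose coordinates are $c_1$, $\rho_1$ and $x_{1,3}+x_{2,4}$. The maps below are to be tensored with the exterior algebra on these three coordinates.

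The image of multiplication by $\beta$ has as a basis the products of $\beta$ with
\[1,\quad a,\quad b,\quad x,\quad ac,\quad ya,\quad\beta,\quad xac.\]
These transgressions have length $p^j+O(p^{j-1})$. By Kostant's theorem~\cite{Kos}, the cohomology of the triangular algebra has a basis of $24$ monomials, one for each inversion set in the symmetric group on four letters. The maps $\partial_m$ pair them, up to units, as follows.
\[\begin{array}{llll@{\qquad}llll}
\text{Source}&\text{Target}&m&i&\text{Source}&\text{Target}&m&i\\ \hline
1&x&1&1&yac&\tau xya&2&1\\
b&xb&1&1&abc&\tau xyb&3&2\\
a&xy&2&2&\tau bc&\tau xbc&1&1\\
ya&xya&1&1&\tau abc&\tau xybc&2&2\\
bc&\tau xb&2&1&\tau yac&\tau xyac&1&1\\
ac&\tau xy&3&2&\tau yabc&\tau xyabc&1&1
\end{array}\]
The lengths are $ip^j+O(p^{j-1})$, and Definition~\ref{orders} supplies the lower terms. Thus each generation $j\geq2$ consists of $64$ families of type (1) and $96$ families of type (2).
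\end{example}

\begin{remark}
Our result disagrees with one entry in the $1$-line of~\cite{SS26}. Let $n\geq4$, and put $N_r=(p^r-1)/(p-1)$. The coordinate $\rho_{h-1}(B_1)$ is a cocycle of twist $1$, with leading term $\pm w^{-1}h_{n-2}$, where $h_{n-2}=[t_1^{p^{n-2}}]$. Since $w^{p^r}$ is invariant modulo $v^{p^r}$, the class $v_n^{N_r}h_{n-2}$ lifts to a cocycle modulo $v^{p^r}$ for every $r$. Formula (1.6.2) of~\cite{SS26} instead assigns to it a differential of length $N_n$ when $r\geq n$.

Lemma~3.10 of that paper supports our value. Applying $d$ to its case $r=n+1$ and extracting a $p$th root produces a lift of $v_n^{N_n}h_{n-2}$ modulo $v^{p^n}$.
\end{remark}

\section{Topological consequences.}

Let $e=1$, so that $R=(E_n)_*/I_{n-1}$ with $I_{n-1}=(p,v_1,\dots,v_{n-2})$. Let $V$ be a spectrum with $E(n)_*V\cong E(n)_*/I_{n-1}$ as comodules. One may take the Smith-Toda complex $V(n-2)$ whenever it exists, as it does for $n\leq5$ and $p>5$. An $E(n)$-local $V$ exists at every height when $p>n^2+n+1$, by~\cite{Pst}.

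\begin{theorem}\label{top}
Let $n\geq2$, and let $p$ be sufficiently large.
\begin{enumerate}
\item The graded vector space $k\otimes\pi_*L_{K(n)}V$ is the direct sum of the modules of twist zero in Theorem~\ref{main}. A class of cohomological degree $s$ and internal degree $i$ lies in the stem $2i-s$. Any self-map of $V$ which induces multiplication by $v_{n-1}$ acts as multiplication by $v$.
\item Let $M^1_{n-1}=v_n^{-1}BP_*/(I_{n-1},v_{n-1}^\infty)$. Then $k\otimes\mathrm{Ext}^{*,*}_{BP_*BP}(BP_*,M^1_{n-1})$ is a direct sum indexed by the same cyclic modules. A copy of $k[v]/v^r$ contributes a copy of $k[v]/v^r$ in the same internal degrees and in cohomological degree one lower. A copy of $k[v]$ contributes a copy of $k[v^{\pm1}]/k[v]$.
\end{enumerate}
\end{theorem}
\begin{proof}
The $K(n)$-local $E_n$-Adams spectral sequence~\cite{DH} has the form
\[H^s\big(G\rtimes\mathrm{Gal}(k/\mathbb F_p),\,(E_n)_{2i}/I_{n-1}\big)\Rightarrow\pi_{2i-s}L_{K(n)}V.\]
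By Galois descent, its $E_2$-term tensored with $k$ is $H^*(G,R)$. This vanishes for $s>n^2$. It also vanishes unless $p-1$ divides $i$, because of the central subgroup $\mathbb F_p^\times$. When $2p-2>n^2$ there is therefore no room for a differential, and each stem has at most one nonzero filtration quotient. This proves (1).

By Morava's change-of-rings theorem and Galois descent, the group in (2) is $H^*(G,R[v^{-1}]/R)$. In each degree this is the cohomology of the quotient of $C$ by a ball, so (2) follows from the decomposition of $C$ in the proof of Theorem~\ref{main}.
\end{proof}

\end{document}
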